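# Force correlations and the transport mean free path of photonic glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport mean free path $\ell^\star$ of a dense packing of Mie spheres is currently modelled by multiplying a single-sphere form factor, evaluated in an effective medium, by a structure factor. We replace this ansatz by an identity. Whenever light diffuses, $1/\ell^\star$ equals the longitudinal correlation of the optical forces on the spheres divided by the squared radiation pressure, at any filling fraction $f$, index $m$ and sphere size. Its cluster expansion gives a formula without fit parameters, built from few-sphere transport cross sections and a closed-form effective index. This formula is exact through second order in $f$ at any index, including Mie resonances and recurrent near-field scattering, and through third order in $m-1$ at any density. Its relative error is of order $f^2(m-1)^2$, up to a logarithm. The error is of order $f(m-1)$ for the usual structure-factor theory and of order $f$ for the model based on the energy-density coherent potential approximation.

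---

Light in paint, sound in a pile of grains and electrons in an alloy all end up diffusing. In each case one length, the transport mean free path $\ell^\star$, fixes how much gets through a thick sample. Photonic glasses, which are random packings of identical dielectric spheres [1], are a natural testing ground for theories of this length. Their building block is solved by Mie theory [2], so all the difficulty lies in the packing.

At moderate number density $\rho$, positional correlations are included through the structure factor $S$ [3]:

$$
\frac1{\ell^\star}\approx\rho\int d\Omega\,\frac{d\sigma}{d\Omega}\,S\!\left(2k\sin\tfrac\theta2\right)(1-\cos\theta). \tag{1}
$$

In a glass, however, each sphere sits in the near field of its neighbours [4] and is struck again by waves it has already scattered. Aubry *et al.* [5] modelled both effects by evaluating Eq. (1) in a medium whose index is given by the energy-density coherent potential approximation (ECPA) [6]. This reproduces the positions of the measured resonances and their order of magnitude, and it has been extended to high-index glasses [7]. The review of Vynck *et al.* [8] derives a variant of Eq. (1) from the lowest-order intensity vertex, and a recent experiment represents dependent scattering by an overall factor [9]. None of these treatments controls the near-field error. Complete second-order density corrections are known for scalar point scatterers [10] and point dipoles [11] but, to our knowledge, not for Mie spheres.

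In this paper we derive an exact counterpart of Eq. (1) and the corrections that follow from it. The idea of expressing a resistivity through force correlations comes from the theory of metals [12]. There the total force is used, and the formula holds only to lowest order [13]. The total force fails because a uniformly moving sample carries the waves along with it. Energy conservation forbids this for a *longitudinal* displacement wave, and that is what makes an exact formula possible.

We consider a homogeneous, isotropic packing in air of lossless spheres of radius $r$ and index $m=1+\delta$. We set $c=1$ and $k=2\pi/\lambda_0$. Let $N(k)$ be the number of modes per unit volume below $k$, with vacuum value $N_0=k^3/3\pi^2$, and let $D$ be the diffusion constant. We define $\ell^\star$ by

$$
N'(k)\,D=\frac{k^2\ell^\star}{3\pi^2}. \tag{2}
$$

Equivalently, a thick slab transmits the fraction $4\ell^\star/3L$ of diffuse light incident from air. This definition needs no effective index. Where radiative transfer in a medium of index $n$ applies, $\ell^\star$ is $n^2$ times the mean free path $\ell^\star_{\rm RT}$ of that description.

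Write the field exciting a sphere as $\int d\mathbf n\,a(\mathbf n)e^{ik\mathbf n\cdot\mathbf y}$, with $\mathbf n$ a unit vector, $a\perp\mathbf n$, and $a^\dagger a$ normalized to the incoming power. The scattering matrix $s$ of one sphere is diagonal in multipoles. Its entries are $e^{2i\alpha_l}=1-2a_l$ and $e^{2i\beta_l}=1-2b_l$, where $a_l,b_l$ are the Mie coefficients [2]. Incoming minus outgoing momentum gives $k$ times the force as $a^\dagger\mathbf Pa$, with

$$
\mathbf P=k\,(\mathbf n-s^\dagger\mathbf n\,s). \tag{3}
$$

This is the electromagnetic version of the Gaspari–Gyorffy matrix element [14], and it takes the place of the form factor.

Under isotropic illumination, the fields exciting the spheres at $\mathbf x_i$ and $\mathbf x_j$ have the coherence matrix $W_{ij}$, where

$$
W=(1-Ht)^{-1}J\left[(1-Ht)^{-1}\right]^\dagger . \tag{4}
$$

Here $t=(s-1)/2$ and $J_{ij}=e^{ik\mathbf n\cdot(\mathbf x_i-\mathbf x_j)}$. The matrix $H_{ij}$ re-expands an outgoing wave from sphere $j$ about sphere $i$ [15], and $H_{jj}=0$. Near-field propagation is contained exactly in $W_{ij}$, and the returning waves in $W_{jj}$.

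For a sample of large volume $V$, define

$$
\gamma(q)=\frac{3\pi}{4k^4V}\Big\langle\sum_{i,j}e^{i\mathbf q\cdot(\mathbf x_i-\mathbf x_j)}\,
\mathrm{tr}\big(\hat{\mathbf q}\!\cdot\!\mathbf P\,W_{ij}\,\hat{\mathbf q}\!\cdot\!\mathbf P\,W_{ji}\big)\Big\rangle . \tag{5}
$$

Our first result, derived in Appendix A, is

$$
\boxed{\;\frac{p^2}{\ell^\star}=\lim_{q\to0}\gamma(q)\;} \tag{6}
$$

where $p$ is the spectral radiation pressure in the glass relative to vacuum:

$$
p=\frac{N-\rho\,\partial_\rho N}{N_0}
=1+\frac{1}{6\pi N_0V}\Big\langle\sum_j\mathbf x_j\cdot\mathrm{tr}(\mathbf PW_{jj})\Big\rangle . \tag{7}
$$

The derivative refers to a uniform dilation of the centres, and the last form refers to a large ball of glass. Equation (6) assumes only that light diffuses on large scales, and it determines $\ell^\star$ wherever $p\neq0$. It requires no small parameter.

The Kubo formula gives $\ell^\star$, which diverges as the spheres are removed. Equation (6) gives its inverse, which can be expanded in clusters. Doing so (Appendices B and C) yields our second result:

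$$
\boxed{\;
\begin{aligned}
\frac{n_{\rm b}^4}{\ell^\star}={}&\rho\sigma_1+\frac{\rho^2}{2}\int d^3R\left\{g_2(R)\big[\sigma_2(R)-2\sigma_1\big]+\frac{\sigma_1^2}{2\pi R^2}\right\}\\
&+\frac{\rho^3}{6}\int d^3x_2\,d^3x_3\;g_3\,\Delta\sigma_3
\end{aligned}\;} \tag{8}
$$

with the effective index

$$
n_{\rm b}=1+\frac{\rho Z}{3N_0},\qquad
Z=\frac1{2\pi}\sum_{l\ge1}l(l+2)\big[\sin2(\alpha_l-\alpha_{l+1})+\sin2(\beta_l-\beta_{l+1})\big]. \tag{9}
$$

The ingredients are as follows.

- $g_2$ and $g_3$ are the pair and triplet distribution functions, with integrable connected parts.
- $\sigma_1$ is the Mie transport cross section $\int(1-\cos\theta)\,d\sigma$.
- $\sigma_2(R)$ is the same quantity for two spheres at distance $R$ in air, averaged over orientation. It includes all multipoles and all orders of scattering between them, and can be obtained from standard T-matrix codes [15].
- $\Delta\sigma_3$ is the three-sphere interference term at lowest order in $\delta$, given in Eq. (C1).

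The first integral runs over all $R>0$, and its last term cancels the mutual shadow of two distant spheres. Oscillating tails are summed with a Gaussian cutoff on the size of the cluster, which is then removed.

The quantity $Z$ is the vector analogue of the strength of the dipolar backflow around an impurity in a Fermi gas [16]. The index $n_{\rm b}$ carries the Mie resonances, requires no iteration, and reduces to $1+f\delta$ at weak contrast.

At fixed $kr$, the relative error of Eq. (8) is $O(f^2\delta^2)$, up to a logarithm. In particular, for any index it gives the exact coefficient $w$ in $1/\ell^\star=\rho\sigma_1+\rho^2w+\dots$ For hard spheres,

$$
w=-\frac{4\pi^2\sigma_1Z}{k^3}+\frac12\int d^3R\left\{\Theta(R-2r)(\sigma_2-2\sigma_1)+\frac{\sigma_1^2}{2\pi R^2}\right\}. \tag{10}
$$

This fixes the initial change with density of both the height and the position of every resonance of $\lambda_0/\ell^\star$. A peak moves by $\Delta k=-\rho\,(w/k)'/(\sigma_1/k)''$, where primes denote $k$ derivatives.

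*Comparison with other models:* At lowest order in $\delta$, the pair term is

$$
\sigma_2-2\sigma_1=2\int d\sigma\,(1-\cos\theta)\,\frac{\sin QR}{QR},\qquad Q=2k\sin\tfrac\theta2 .
$$

Equation (8) then reduces to Eq. (1), with an amplitude proportional to $m-1$ at every density. The model of Ref. [5] has an amplitude proportional to $m-n_{\rm eff}$ instead. Therefore

$$
\frac{(1/\ell^\star)_{\rm model}}{(1/\ell^\star)_{\rm exact}}\;\xrightarrow[\delta\to0]{}\;\left(\frac{m-n_{\rm eff}}{m-1}\right)^2 . \tag{11}
$$

The volume-average and Maxwell Garnett indices both equal $1+f\delta$ to first order. So does the ECPA index for small spheres: the energy of the coated sphere changes in proportion to $\int(\varepsilon-\varepsilon_{\rm eff})\,d^3y$, which must then vanish. The ratio (11) is thus $(1-f)^2$, or one quarter at $f=0.5$. The structure factor already accounts for the interference with the surrounding spheres, and lowering the contrast counts it again.

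Keeping the isolated-sphere amplitude in Eq. (1), with vacuum [3] or effective [8] wave vectors, avoids this error. It misses the local-field factor in Eq. (12) below, however. The errors compare as follows, up to logarithms.

| Approach | Relative error in $\ell^\star$ |
|---|---|
| Eq. (1) in the ECPA medium [5,7] | $f$ |
| Eq. (1) with the isolated-sphere amplitude [3,8] | $f\delta$ |
| Eq. (8) without the triplet term | $f^2\delta$ |
| Eq. (8) | $f^2\delta^2$ |

Aubry *et al.* also tried inserting cluster form factors into Eq. (1). Equation (8) shows how cluster data must be combined: the single-sphere parts are subtracted, all separations are integrated over, and no further structure factor appears.

*Test with small spheres:* For $kr\ll1$, let $K=(m^2-1)/(m^2+2)$. Through third order in $K$, Einstein's fluctuation formula [17] gives $1/\ell^\star_{\rm RT}=(k^4/6\pi)\rho S(0)(\partial_\rho\varepsilon)^2$, with $\varepsilon=1+3fK+3f^2K^2$. Hence

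$$
\frac1{\ell^\star_{\rm RT}}=\rho\sigma_1S(0)(1+4fK),\qquad \frac1{\ell^\star}=\rho\sigma_1S(0)(1+fK). \tag{12}
$$

In Eq. (8), the right-hand side evaluates to $\rho\sigma_1S(0)(1+7fK)$, and $n_{\rm b}^4=1+6fK$ (Appendix D). Their ratio agrees with Eq. (12) at every density. This checks the triplet term and the fourth power of $n_{\rm b}$.

*Test with point scatterers:* Recurrent scattering can be checked on scalar waves. For uncorrelated point scatterers of scattering length $a$, with $1/\ell=\rho\sigma_1$, Appendix D gives

$$
\frac{\ell}{\ell^\star}=1+\frac{4\pi\rho a}{k^2}+\frac{2\pi}{3k\ell}+\dots \tag{13}
$$

The first correction is the mean-field shift $k^2\to k^2-4\pi\rho a$. The second is the interference correction to the conductivity of the quantum Lorentz gas, obtained diagrammatically in Ref. [10].

The transport mean free path of a photonic glass is thus fixed by the correlations of the optical forces, and its near-field corrections can be computed in a controlled way. The error estimates for Eq. (8) are orders in perturbation theory. We have not bounded their prefactors, which can be large at sharp resonances. At $f\approx0.5$ and $m\ge1.6$ its numerical accuracy is therefore not guaranteed, and we have not evaluated it against measured spectra.

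Equation (6) remains valid in that regime and involves only matrices that multiple-sphere codes already construct. It also gives a criterion for the search for Anderson localization: as long as $p$ stays away from zero, $\ell^\star$ can vanish only if the longitudinal force correlation diverges.

## Appendix A: Derivation of the force identity

### Force operators

Illuminate a large ball of glass with amplitude $a$. Sphere $j$ is excited by $A_ja$, where $A=(1-Ht)^{-1}A^0$ and $A^0_j=e^{ik\mathbf n\cdot\mathbf x_j}$. Thus $W_{ij}=A_iA_j^\dagger$.

The force on sphere $j$ depends only on its exciting field, so its operator is $\mathbf Q_j=A_j^\dagger\mathbf PA_j$. This is also the generalized Wigner–Smith operator $-i\mathcal S^\dagger\partial\mathcal S/\partial\mathbf x_j$ of the scattering matrix $\mathcal S$ of the sample [18]. It follows that

$$
\Gamma_{ij}^{\mu\nu}\equiv\mathrm{Tr}(Q_{i\mu}Q_{j\nu})=\mathrm{tr}(P_\mu W_{ij}P_\nu W_{ji}). \tag{A1}
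$$

Let $\mathbf u$ be the gradient of a sinusoid of wave vector $\mathbf q$, whose slowly varying envelope vanishes near the surface. With $Q_u=\sum_j\mathbf u(\mathbf x_j)\cdot\mathbf Q_j$, Eq. (5) reads

$$
\langle\mathrm{Tr}\,Q_u^2\rangle=\frac{4k^4}{3\pi}\,\gamma(q)\int u^2\,d^3y . \tag{A2}
$$

### Stress and pressure

The faces of the Voronoi cells of the spheres lie in air, where the Maxwell stress has no divergence. Hence $\mathbf Q_i=\sum_j\mathbf Q_{ij}$, where $\mathbf Q_{ij}=-\mathbf Q_{ji}$ is the momentum flux into cell $i$ through its face with cell $j$. Therefore

$$
Q_u=\sum_{\rm faces}[\mathbf u(\mathbf x_i)-\mathbf u(\mathbf x_j)]\cdot\mathbf Q_{ij}
=\int d^3y\;\partial_\mu u_\nu\,T_{\mu\nu}(\mathbf y)+O(\nabla^2u). \tag{A3}
$$

Here $T_{\mu\nu}$ is the local density of the virial $(x_i-x_j)_\mu Q_{ij,\nu}$, as in Ref. [19].

Isotropic illumination fills all modes equally. The trace of a local operator is therefore $2\pi$ times its expectation value, summed over the normalized modes in a unit interval of $k$.

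Now dilate the centres and a periodic box by $1+\epsilon$. Each cell moves rigidly, and slits of air open at the faces. Equating the work done at the faces to the change of energy shows that $\int T_{\mu\mu}\,d^3y$ has expectation $-\partial k_n/\partial\epsilon$ in the mode of frequency $k_n$. Summing over modes gives

$$
V\langle\mathrm{Tr}\,T_{\mu\mu}\rangle=2\pi\,\partial_\epsilon(VN)=6\pi VN_0\,p .
$$

By isotropy,

$$
\langle\mathrm{Tr}\,T_{\mu\nu}\rangle=2\pi N_0\,p\,\delta_{\mu\nu}. \tag{A4}
$$

The second form of Eq. (7) follows by applying the same dilation to the Krein–Friedel formula, $(2\pi i)^{-1}\ln\det\mathcal S=V(N-N_0)+$ surface terms.

### Diffusion

Our one assumption is that the intensity propagator has a diffusion pole and no other equally singular term. Far from a source the field is then in local equilibrium, so the residue factorizes into equilibrium averages [20]. For any two local densities $X$ and $Y$ that are bilinear in the field,

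$$
\int d^3y\,e^{i\mathbf q\cdot\mathbf y}\langle\mathrm{Tr}\,X(\mathbf y)Y(0)\rangle
=\frac{\langle\mathrm{Tr}X\rangle\langle\mathrm{Tr}\,Y\rangle}{\pi N'Dq^2}+o(q^{-2}). \tag{A5}
$$

The constant is fixed by taking both densities to be the energy density, whose trace is $2\pi N'$. Equation (A5) then gives the kernel $4\pi N'/Dq^2$ for the second moment of the dwell time of a diffusing photon.

Insert Eqs. (A3) and (A4) into Eq. (A5). The two gradients cancel the pole, and higher gradients vanish as $q\to0$:

$$
\frac{\langle\mathrm{Tr}\,Q_u^2\rangle}{\int u^2}\to\frac{(2\pi N_0p)^2}{\pi N'D}=\frac{4k^4}{3\pi}\frac{p^2}{\ell^\star}.
$$

Comparison with Eq. (A2) gives Eq. (6).

## Appendix B: One- and two-sphere terms

### One sphere

The total force operator of any cluster is $\mathbf Q=k(\mathbf n-\mathcal S^\dagger\mathbf n\mathcal S)$. The kernel of $\mathcal S-1$ is $ik/2\pi$ times the scattering amplitude, so

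$$
\mathrm{Tr}\,\mathbf Q^2=2k^2\iint d\mathbf n\,d\mathbf n'\,\|\mathcal S(\mathbf n,\mathbf n')\|^2(1-\mathbf n\cdot\mathbf n')=\frac{4k^4}{\pi}\sigma . \tag{B1}
$$

Here $\sigma$ is the orientation-averaged transport cross section of the cluster. The one-sphere term of $\gamma$ is therefore $\rho\sigma_1$.

The operator $P_\mu$ has a smooth $3\times3$ kernel. Rotational symmetry, parity and hermiticity imply

$$
P_\mu(\mathbf n,\mathbf n)=\kappa\,n_\mu(1-\mathbf{nn}),\qquad
\mathrm{tr}\,P_\mu(\mathbf n,\mathbf n')=U\,(n+n')_\mu+iB\,(n-n')_\mu . \tag{B2}
$$

The functions $U$ and $B$ are real and depend only on $\mathbf n\cdot\mathbf n'$. Below, $B$ denotes the value at $\mathbf n=\mathbf n'$.

The identity $\mathrm{Tr}\,\mathbf P^2=2k\,\mathrm{Tr}(\mathbf n\cdot\mathbf P)$ fixes $\kappa$. To find $B$, we evaluate $\mathrm{Tr}(\mathbf n\cdot[L^2,\mathbf P])$ in two ways, with $L^2=-\nabla_{\mathbf n}^2$.

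1. Equation (B2) gives $16\pi iB$.
2. In the transverse multipole basis, $L^2$ acts as $l(l+1)$, and $\mathbf P_{ab}=k\,\mathbf n_{ab}(1-s_a^*s_b)$. Only elements between orders $l$ and $l+1$ of the same type contribute. Their total weight is $\sum|\mathbf n_{ab}|^2=l(l+2)/(l+1)$, as in the Mie radiation-pressure formula [2]. The result is $-8\pi ikZ$.

Thus

$$
\kappa=\frac{k^3\sigma_1}{4\pi^2},\qquad B=-\frac{kZ}{2}. \tag{B3}
$$

The multipole projectors have real kernels, so $\tilde{\mathbf P}=s\mathbf Ps^\dagger$ has the kernel $-\mathbf P^*$. Its constants in Eq. (B2) are $-\kappa$ and $B$.

### Two distant spheres

Let $\mathbf R=\mathbf x_1-\mathbf x_2$. Expand Eq. (4), using $J_{12}=(H_{12}+H_{21}^\dagger)/2$ and the unitarity relation $t+t^\dagger+2tt^\dagger=0$:

$$
\begin{aligned}
W_{12}&=\tfrac12\big(H_{12}s+s^\dagger H_{21}^\dagger\big)+O(R^{-3}),\\
W_{11}&=1+\tfrac12\big(H_{12}tH_{21}s+\text{h.c.}\big)+O(R^{-4}).
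\end{aligned}
$$

Through order $R^{-3}$, the change in $\Gamma_{11}$ consists only of terms oscillating as $e^{\pm2ikR}$. The non-oscillating part of $\Gamma_{12}^{\mu\nu}$ is $\frac14\mathrm{tr}(P_\mu H_{12}\tilde P_\nu H_{12}^\dagger)$ plus the term with $1\leftrightarrow2$ and $\mu\leftrightarrow\nu$.

The operator $H_{12}$ is obtained from the Rayleigh expansion of $e^{ik\mathbf n\cdot\mathbf R}$ by replacing each $j_l$ with $h_l^{(1)}$. The large-argument form of $h_l^{(1)}$ gives, for smooth $\psi$,

$$
\int d\mathbf n\,H_{12}\,\psi=\frac{4\pi e^{ikR}}{ikR}\left[1-\frac{i\nabla_{\mathbf n}^2}{2kR}+O(R^{-2})\right]\psi\,\Big|_{\mathbf n=\hat{\mathbf R}} .
$$

With $M=\mathrm{tr}[P_\mu(\mathbf n',\mathbf n)\tilde P_\nu(\mathbf n,\mathbf n')]$, we obtain through order $R^{-3}$

$$
\mathrm{tr}(P_\mu H_{12}\tilde P_\nu H_{12}^\dagger)=\left(\frac{4\pi}{kR}\right)^2\left[1-\frac{i(\nabla_{\mathbf n}^2-\nabla_{\mathbf n'}^2)}{2kR}\right]M\,\Big|_{\mathbf n=\mathbf n'=\hat{\mathbf R}} .
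$$

On the diagonal, Eq. (B2) gives

$$
M=-2\kappa^2n_\mu n_\nu,\qquad(\nabla_{\mathbf n}-\nabla_{\mathbf n'})M=2i\kappa B\,\nabla_{\mathbf n}(n_\mu n_\nu).
$$

The difference of the two Laplacians is the surface divergence of the last vector, namely $-4i\kappa B(3n_\mu n_\nu-\delta_{\mu\nu})$. The exchanged term contributes equally. Using Eq. (B3),

$$
\Gamma_{12}=-\frac{k^4\sigma_1^2}{\pi^2}\frac{\hat{\mathbf R}\hat{\mathbf R}}{R^2}
+2k\sigma_1Z\,\frac{3\hat{\mathbf R}\hat{\mathbf R}-1}{R^3}+\text{oscillating terms}+O(R^{-4}). \tag{B4}
$$

### The long-wavelength limit

The two-sphere term of $\gamma$ is

$$
\frac{3\pi\rho^2}{4k^4}\int d^3R\,g_2\;\hat{\mathbf q}\cdot\big[\Delta\Gamma_{11}+e^{i\mathbf q\cdot\mathbf R}\,\Gamma_{12}\big]\cdot\hat{\mathbf q},
$$

where $\Delta\Gamma_{11}$ is the change of $\Gamma_{11}$ due to the neighbour.

The oscillating and $O(R^{-4})$ terms have Fourier transforms that are continuous at $q=0$. For them, the angular integral replaces the longitudinal component by one third of the trace. By Eq. (B1), the trace of the bracket at $q=0$ is $(2k^4/\pi)(\sigma_2-2\sigma_1)$.

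The two remaining tails obey

$$
\int d^3R\,e^{i\mathbf q\cdot\mathbf R}\frac{(\hat{\mathbf q}\cdot\hat{\mathbf R})^2}{R^2}=0,\qquad
\int d^3R\,g_2\,e^{i\mathbf q\cdot\mathbf R}\frac{3(\hat{\mathbf q}\cdot\hat{\mathbf R})^2-1}{R^3}\to-\frac{8\pi}3 .
$$

The first tail can therefore be subtracted over all space, which produces the term $\sigma_1^2/2\pi R^2$ in Eq. (8). The second is traceless and adds $-4\pi^2\rho^2\sigma_1Z/k^3=-4(n_{\rm b}-1)\rho\sigma_1$. This gives Eq. (10) and the first line of Eq. (8).

## Appendix C: Higher clusters and order of limits

### Three spheres

Every sphere of a connected cluster scatters at least once, so triplets first appear at order $\delta^3$. At that order,

$$
\Delta\sigma_3=\sum_{(ijl)}2\,\mathrm{Re}\int d\Omega\,(1-\cos\theta)\,\overline{\mathcal A_i^*\mathcal A_{jl}}\,. \tag{C1}
$$

The sum runs over the six orderings of the spheres. The bar averages over incident direction and polarization $\mathbf e$, and sums over the final polarization $\mathbf e'$. With $\chi=(m^2-1)/4\pi$, $G=(k^2+\nabla\nabla)e^{ikR}/R$ and $V_i$ the interior of sphere $i$, the Born amplitudes are

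$$
\begin{aligned}
\mathcal A_i&=k^2\chi\;\mathbf e'^*\!\cdot\mathbf e\int_{V_i}d^3y\,e^{i(\mathbf k-\mathbf k')\cdot\mathbf y},\\
\mathcal A_{jl}&=k^2\chi^2\int_{V_j}d^3y'\int_{V_l}d^3y\;e^{-i\mathbf k'\cdot\mathbf y'}\,\mathbf e'^*\!\cdot G(\mathbf y'-\mathbf y)\cdot\mathbf e\;e^{i\mathbf k\cdot\mathbf y}.
\end{aligned}
$$

Write $g_3=1+h_{12}+h_{13}+h_{23}+h_{123}$, with $h=g_2-1$, and treat the three kinds of term separately.

1. The term $h_{123}$ is short ranged and contributes one third of the trace, as above.
2. The constant describes a uniform dielectric. It adds only $O(q)$ to $\gamma$. It also drops out of the integral in Eq. (8), because the transport cross section of a smooth cloud grows as its area and not as its volume.
3. Each $h_{ij}$ describes a correlated pair together with an uncorrelated sphere. After averaging over the orientation of the pair, Appendix B applies to these two objects. The shadow tail is $O(\delta^4)$. In the dipolar tail, $2\sigma_1Z$ becomes $\sigma_{\rm pair}Z+\sigma_1Z_{\rm pair}$, whose connected part is $(\sigma_2-2\sigma_1)Z+O(\delta^4)$. Variation of $\mathbf u$ across the pair gives terms that vanish with $q$ or are $O(\delta^4)$.

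Besides the triplet integral, we therefore obtain $-4(n_{\rm b}-1)$ times the pair term. This is the cross term generated by $n_{\rm b}^{-4}$ in Eq. (8).

All omitted clusters contain at least three spheres and four powers of $\delta$, against one sphere and two powers in the leading term. The one-sphere part of $N$ cancels in Eq. (7), so $p=1+O(f^2\delta^2)$. Both effects are of relative order $f^2\delta^2$.

### Order of limits

Equation (6) takes $q\to0$ first, whereas the cluster expansion is made at fixed $q$. Let $\ell\sim(f\delta^2)^{-1}$ denote the Boltzmann mean free path. Two classes of diagrams depend on $q\ell$.

The first class consists of long closed loops. In three dimensions they enter at relative order $(k\ell)^{-2}\ln k\ell$ [10]. This is the logarithm in our error estimate.

In the second class, the intensity propagator joins the two force vertices. Since $\mathbf u$ is a gradient and the Poynting vector has no divergence, the operator of $\int\mathbf u\cdot(\text{energy flux})\,d^3y$ vanishes identically. Any multiple of it can therefore be subtracted from $Q_u$.

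By isotropy, the mean force exerted by a plane wave is parallel to its flux and independent of its polarization, as in Eq. (B2). A suitable multiple thus cancels the on-shell vertex at $q=0$. Two pieces remain:

- a gradient term of order $f\delta\,q$;
- an off-shell term, which reaches the propagator only after a further collision and is of order $1/k\ell^2$.

In the units of $\gamma$, the propagator is $O(1/q)$ for $q\ell>1$. For $q\ell<1$ it is $O(\ell)$ plus the diffusion pole $O(1/q^2\ell)$. By parity, the pole couples only to terms that vanish with $q$. This class therefore contributes

$$
O\!\left[f^2\delta^2\left(\ell^{-1}+q\right)\right]+O\!\left(k^{-2}\ell^{-3}\right),
$$

uniformly in $q\ell$. The other diagrams are continuous at $q=0$. The two orders of limits consequently agree to the accuracy stated for Eq. (8).

## Appendix D: Analytical tests

### Small spheres

Only $\alpha_1=\frac23K(kr)^3$ matters, so Eq. (9) gives $n_{\rm b}=1+\frac32fK$. At order $K^2$, the right-hand side of Eq. (8) is $\rho\sigma_1S(0)$.

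At order $K^3$, single scattering on sphere $i$ interferes with double scattering on spheres $j$ and $l$. Short-range configurations drop out because the static dipole tensor is traceless. In those that remain, $i$ coincides with or is correlated with one of $j$ and $l$, with total weight $\rho S(0)$, and the other sphere is anywhere.

The two choices and the factor 2 from the interference give the relative correction $4\rho Kr^3I$. Here $I$ is the transverse component of $\mathrm{Re}\int_{R>0}G\,e^{i\mathbf k\cdot\mathbf R}d^3R$. With the cutoff, $\int_0^\infty\xi^2j_ly_l\,d\xi=-(2l+1)/4$, so

$$
I=-\frac{4\pi}3\int_0^\infty\xi^2\,(2j_0y_0+j_2y_2)\,d\xi=\frac{7\pi}3 .
$$

The correction is $7fK$, as quoted in the main text.

### Scalar point scatterers

For scalar waves the derivation is unchanged, except that $N_0=k^3/6\pi^2$ and Eq. (9) has one phase per $l\ge0$, with weight $(l+1)^2$. Thus $Z=-ka/\pi+O(a^3)$ and $n_{\rm b}^{-4}=1+8\pi\rho a/k^2$.

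Put $\xi=kR$, $z=ka$ and $v=\cos\xi/\xi$. The even and odd modes of a pair have amplitudes $\tau_\pm=-a/[1\pm zv+iz(1\pm j_0)]$, and the angular integrals give

$$
\frac{\sigma_2}{4\pi}=|\tau_+|^2(1+j_0)^2+|\tau_-|^2(1-j_0)^2-2j_1^2\,\mathrm{Re}(\tau_+\tau_-^*).
$$

With $\sigma_1=4\pi a^2/(1+z^2)$, the pair term of Eq. (8), divided by $\rho\sigma_1$, is $(2\pi\rho/k^3)(I_0+zI_1+z^2I_2+\dots)$, where

$$
I_0=2\int_0^\infty\xi^2(j_0^2-j_1^2)\,d\xi=0,\qquad I_1=-8\int_0^\infty\sin\xi\cos\xi\,d\xi=-2,
$$

$$
I_2=\int_0^\infty\Big\{\big[\xi^2(6v^2-12j_0^2+2j_1^2)+2\big]+\xi^2\big[6v^2j_0^2-2j_0^4+j_1^2(6j_0^2-2v^2)\big]\Big\}d\xi .
$$

The first bracket in $I_2$ integrates to zero. The three terms of the second give $3\pi/2$, $-\pi/2$ and $\pi/3$, using $\int_0^\infty j_1^2\,d\xi=\pi/6$ and $\int_0^\infty j_1^2\cos2\xi\,d\xi=0$. Hence $I_2=4\pi/3$.

The pair term is therefore $-4\pi\rho a/k^2+2\pi/3k\ell$. Combining it with $n_{\rm b}^{-4}$ gives Eq. (13).
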